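\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FS}{\omega_{FS}}
\newcommand{\ze}{\zeta}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\ddb}{\partial_\zeta\partial_{\bar\zeta}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Almost K\"ahler Metrics of Positive Curvature]{Almost K\"ahler Metrics of Positive Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
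A compact K\"ahler manifold of positive holomorphic sectional curvature is simply connected and rationally connected. We show that both statements fail for almost K\"ahler manifolds. In fact, the product of any closed symplectic manifold with a sufficiently small $2$-sphere has a compatible metric of positive holomorphic sectional curvature, for the Chern as well as for the Levi-Civita connection. Every finitely presented group therefore occurs as a fundamental group in each even dimension from six on. In dimension four, we prove that the manifolds carrying such a metric are exactly the rational and the ruled surfaces.
\end{abstract}

\maketitle

\section{Introduction}
Positive holomorphic sectional curvature is a severe restriction on a K\"ahler manifold. Tsukamoto \cite{Tsukamoto} showed in 1957 that a complete K\"ahler manifold whose holomorphic sectional curvature has a positive lower bound is compact and simply connected. Yau conjectured that such a manifold is projective and rationally connected. This was proved by Heier-Wong \cite{HW} for projective manifolds and by Yang \cite{Yang} in general. In complex dimension two the picture is complete. By a theorem of Hitchin \cite{Hitchin} and its recent converse due to Zhang \cite{Zhang}, the compact surfaces that carry such a K\"ahler metric are the rational ones.

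Many of the known examples are built on fibrations. Hitchin's metrics on the Hirzebruch surfaces were generalized to projectivized vector bundles by Alvarez-Heier-Zheng \cite{AHZ}. Chaturvedi-Heier \cite{CH} treated Hermitian metrics on arbitrary compact fibrations with positively curved fibers, in analogy with work of Cheung \cite{Cheung} in negative curvature. These constructions require a positively curved base. Some assumption on the base is unavoidable as long as the projection is holomorphic, even for non-integrable almost complex structures. Indeed, a holomorphic map from a compact almost Hermitian manifold of positive holomorphic sectional curvature to one of non-positive holomorphic sectional curvature is constant \cite[Theorem 1.1]{Masood}.

The fundamental group and the existence of pseudoholomorphic spheres make sense for any symplectic manifold with a compatible almost complex structure, i.e., for any {\it almost K\"ahler} manifold. This raises the question of whether the theorems of the first paragraph hold without integrability. For the different class of nearly K\"ahler manifolds, Gray \cite{Gray} proved that simple connectedness persists. In the almost K\"ahler class, Lejmi-Upmeier \cite{LU} showed that a closed $4$-manifold of {\it constant} positive holomorphic sectional curvature is $\PP^2$ with a Fubini-Study metric. To our knowledge, the question has remained open for variable curvature, and no example with nontrivial fundamental group was known. We answer it in the negative.

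Throughout, holomorphic sectional curvature refers to the Chern connection. Its positivity implies positivity of the Riemannian sectional curvature on all $J$-invariant planes (see Section \ref{sec_def}), so our examples serve for both of the customary definitions. Manifolds are assumed to be connected.

\begin{theorem}\label{mthm}
Let $(M,\omega)$ be a closed symplectic manifold. For every sufficiently large $\lambda$, the symplectic manifold $(M\times\PP^1,\lambda\omega+\FS)$ has a compatible almost complex structure of positive holomorphic sectional curvature. This structure preserves the tangent spaces of both factors.
\end{theorem}

\begin{corollary}\label{cor}
\
\begin{enumerate}
\item For $n\geq 3$, every finitely presented group is the fundamental group of a closed almost K\"ahler $2n$-manifold of positive holomorphic sectional curvature.
\item For $n\geq 2$, there is a closed almost K\"ahler $2n$-manifold of positive holomorphic sectional curvature in which two general points cannot be joined by a chain of pseudoholomorphic spheres. Its universal cover is complete and non-compact, with holomorphic sectional curvature bounded below by a positive constant.
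\end{enumerate}
\end{corollary}

The bound $n\geq 3$ in (1) is optimal. This follows from our second theorem, which is the almost K\"ahler counterpart of the classification by Hitchin and Zhang.

\begin{theorem}\label{thm4}
A closed smooth $4$-manifold has an almost K\"ahler structure of positive holomorphic sectional curvature if and only if it is diffeomorphic to $\PP^2$ or to the blow-up at $k\geq 0$ points of a $\PP^1$-bundle over a compact Riemann surface of arbitrary genus.
\end{theorem}

As in \cite{Cheung}, \cite{AHZ} and \cite{CH}, we multiply the form on the base by a large constant and absorb the mixed curvature terms by elementary inequalities. Since our base has no positive curvature to offer, we create some by letting the almost complex structure of $M$ depend on the point of $\PP^1$. The slices $M\times\{w\}$ then acquire a second fundamental form, part of which contributes a square to the curvature in the horizontal directions.

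This square vanishes in two places. The first is a quadric cone in each tangent space of $M$. We make the base positively curved on that cone beforehand, by rapidly oscillating perturbations in the manner of Nash \cite{Nash}. The second is the zero set of a vector field on $\PP^1$. We arrange for this set to be a single double zero, and we let the vector field oscillate so as to gain curvature there.

The paper is structured as follows. Section \ref{sec_def} fixes notation and recalls how curvature is estimated by means of holomorphic discs. Section \ref{sec_lem} contains three lemmas. Theorem \ref{mthm} and its corollary are proved in Section \ref{sec_main}, and Theorem \ref{thm4} in Section \ref{sec_four}. Section \ref{sec_rem} discusses the limits of these results.

\section{Basic definitions}\label{sec_def}
Let $(M,\omega,J)$ be an almost K\"ahler manifold with metric $g=\omega(\cdot,J\cdot)$. All tensors are extended complex linearly. For $Z,W\in T^{1,0}M$ we put $\langle Z,W\rangle=g(Z,\bar W)$, so that $|Z|^2=-i\omega(Z,\bar Z)$.

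The {\it Chern connection} $\nabla$ is the unique connection that preserves $g$ and $J$ and whose torsion $T$ satisfies $T(Z,\bar W)=0$; see \cite{Gauduchon}. Since $\omega$ is closed and parallel,
\begin{equation}\label{cyclic}
\omega(T(X_1,X_2),X_3)+\omega(T(X_2,X_3),X_1)+\omega(T(X_3,X_1),X_2)=0
\end{equation}
for all vectors $X_1,X_2,X_3$. In particular, $T(Z,W)$ is of type $(0,1)$ if $Z$ and $W$ are of type $(1,0)$. Let $R$ be the curvature of $\nabla$, and set
\[K(X)=\langle R(X,\bar X)X,X\rangle,\qquad X\in T^{1,0}M.\]
The {\it holomorphic sectional curvature} in the direction of $X\neq 0$ is $K(X)/|X|^4$. On $\PP^1$ we use an affine coordinate $w$ and the form $\FS=i\partial\bar\partial\log(1+|w|^2)$, for which $K(v)=2|v|^4$.

Let $u$ be a smooth map into $M$ from a disc with coordinate $\ze$, and let $S$ be a section of $u^*T^{1,0}M$. Differentiating $|S|^2$ twice gives
\begin{equation}\label{bochner}
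\ddb|S|^2=|\nabla_\ze S|^2+|\nabla_\bz S|^2+2\re\langle\nabla_\ze\nabla_\bz S,S\rangle-\langle R(u_\ze,u_\bz)S,S\rangle.
\end{equation}
If $u$ is $J$-holomorphic, then $u_\ze$ is of type $(1,0)$, and $\nabla_\bz u_\ze=\nabla_\ze u_\bz$ by the condition on the torsion. The two sides have different types, so both vanish. Thus
\begin{equation}\label{test}
K(u_\ze)=-\ddb|u_\ze|^2+|\nabla_\ze u_\ze|^2\ \geq\ -\ddb|u_\ze|^2 .
\end{equation}
For Hermitian manifolds, this description of $K$ is due to Wu \cite{Wu}.

By \cite[Proposition 1.1]{IR}, there is a germ of a $J$-holomorphic disc with arbitrarily prescribed values of $u$, $u_x$ and $u_{xx}$ at $0$, where $x=\re\ze$. Equivalently, the $(1,0)$-vectors $u_\ze(0)$ and $\nabla_\ze u_\ze(0)$ may be prescribed at will.

If we take $\nabla_\ze u_\ze(0)=0$, then \eqref{test} says that the holomorphic sectional curvature is the Gaussian curvature of the disc at $0$. Holomorphic curves in an almost K\"ahler manifold are minimal. By the Gauss equation, the Riemannian sectional curvature of a $J$-invariant plane is therefore at least its holomorphic sectional curvature.

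We will repeatedly use the following fact.
\begin{enumerate}
\item[$(*)$] If $A\geq 0$ and $B$ are continuous functions on a compact space and $B>0$ wherever $A=0$, then $B+\Lambda A>0$ for all sufficiently large constants $\Lambda$.
\end{enumerate}

\section{Three lemmas}\label{sec_lem}
We identify a symmetric complex bilinear form $\mu$ on $T^{0,1}_bM$ with the linear map $T_b^{0,1}M\to T_b^{1,0}M$ defined by $\langle\mu\bar Z,W\rangle=\mu(\bar Z,\bar W)$. If this map has norm less than $1$, the vectors $X=Z+\overline{\mu\bar Z}$ with $Z\in T^{1,0}_bM$ form the $(1,0)$-space of another $\omega$-compatible complex structure $J_\mu$ on $T_bM$. Indeed, $\omega$ vanishes on this space because $\mu$ is symmetric, and
\begin{equation}\label{norm}
-i\omega(X,\bar X)=|Z|^2-|\mu\bar Z|^2.
\end{equation}

Write $\TT^r=(\RR/2\pi\mathbb{Z})^r$. The first lemma concerns the following data:
\begin{enumerate}
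\item a compact almost K\"ahler manifold $(M,\omega,J)$, possibly with boundary, and a compact K\"ahler manifold $(F,\omega_F,J_F)$, possibly a point;
\item a smooth map $\Theta=(\theta_1,\ldots,\theta_r):M\to\RR^r$ and a number $\eta>0$;
\item a symmetric complex bilinear form $m(b,\varphi,p)$ on $T^{0,1}_bM$, depending smoothly on $(b,\varphi,p)\in M\times\TT^r\times F$.
\end{enumerate}
For large real $N$, define an almost K\"ahler structure on $M\times F$ by
\begin{equation}\label{structure}
\omega_N=\eta N^4\omega+\omega_F,\qquad J_N=J_\mu\oplus J_F,\qquad \mu(b,p)=-\frac{m(b,N\Theta(b),p)}{\eta N^2}.
\end{equation}
Its $(1,0)$-vectors at $(b,p)$ are
\[X_N(h,v)=\Big(N^{-1}\big(h+\overline{\mu\bar h}\big),\,v\Big),\qquad h\in T_b^{1,0}M,\quad v\in T_p^{1,0}F.\]
For $h\in T^{1,0}_bM$, let $m_h$ be the function $m(b,\cdot,\cdot)(\bar h,\bar h)$ on $\TT^r\times F$, and let
\[D=\sum_{j=1}^r d\theta_j(h)\,\frac{\partial}{\partial\varphi_j}.\]
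With $\partial$ and $\nabla\partial$ acting in the variable $p\in F$, we put
\begin{equation}\label{Q}
\begin{aligned}
Q(h,v,\varphi)=\ &\eta K_M(h)+K_F(v)+|\partial m_h|^2\\
&+2\re\big(D^2m_h+2\,\partial Dm_h(v)+\nabla\partial m_h(v,v)\big).
\end{aligned}
\end{equation}
This function is homogeneous of degree four in $(h,v)$ under real scalings.

\begin{lemma}\label{lem1}
There is a constant $C$ such that, for all large $N$ and all $(h,v)$, the curvature $K_N$ of $(\omega_N,J_N)$ satisfies
\[K_N\big(X_N(h,v)\big)\geq Q\big(h,v,N\Theta(b)\big)-CN^{-1}\big(|h|^2+|v|^2\big)^2.\]
\end{lemma}

\begin{proof}
We may assume that $|h|^2+|v|^2=1$ and, by continuity, that $b$ is an interior point. In this proof, $\nabla$, $T$, $R$ and the norms refer to the fixed structures on $M$ and $F$. All error terms are uniform in $(b,p,h,v)$.

Let $u=(\beta,\gamma)$ be a $J_N$-holomorphic disc. Then $\gamma$ is holomorphic, and there is a section $Z$ of $\beta^*T^{1,0}M$ such that
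\[\beta_\ze=Z+\bar Y,\qquad \beta_\bz=\bar Z+Y,\qquad Y=\mu\bar Z.\]
The $(1,0)$-part of the identity $\nabla_\bz\beta_\ze-\nabla_\ze\beta_\bz=T(\beta_\bz,\beta_\ze)$ is
\begin{equation}\label{CR}
\nabla_\bz Z=\nabla_\ze Y+T(\bar Z,\bar Y).
\end{equation}
By \eqref{test} and \eqref{norm},
\begin{equation}\label{start}
K_N(u_\ze)\geq-\eta N^4\,\ddb\big(|Z|^2-|Y|^2\big)-\ddb|\gamma_\ze|^2.
\end{equation}

Let $A\in T^{1,0}_pF$ be the vector with $\partial m_h(A)=|A|^2=|\partial m_h|^2$ at $(N\Theta(b),p)$. We choose $u$ with $u(0)=(b,p)$ and
\[Z=h/N,\qquad \gamma_\ze=v,\qquad \nabla_\ze Z=0,\qquad \nabla_\ze\gamma_\ze=A\qquad\text{at }\ze=0.\]
This is possible for the following reason. With $u_\ze(0)$ fixed, the second derivative $u_{\ze\ze}(0)$ can be changed by any $(1,0)$-vector of $J_N$, and these vectors project isomorphically onto $T_b^{1,0}M\oplus T_p^{1,0}F$. From now on, everything is evaluated at $\ze=0$.

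{\it First derivatives.} We have $Z=O(N^{-1})$ and $Y=O(N^{-3})$, hence
\[(N\theta_j\circ\beta)_\ze=d\theta_j(h)+O(N^{-2}).\]
So $\mu$ and its first covariant derivatives along $u$ are $O(N^{-2})$. The formulas
\[\nabla_\ze Y=(\nabla_\ze\mu)\bar Z+\mu\,\overline{\nabla_\bz Z},\qquad \nabla_\bz Y=(\nabla_\bz\mu)\bar Z+\mu\,\overline{\nabla_\ze Z}\]
and \eqref{CR} give $|\nabla_\bz Z|\leq O(N^{-3})+O(N^{-2})|\nabla_\bz Z|$. Therefore $\nabla_\bz Z$, $\nabla_\ze Y$ and $\nabla_\bz Y$ are $O(N^{-3})$.

It follows that the second covariant derivatives of $\beta$ are $O(N^{-3})$ and that the second derivatives of $N\Theta\circ\beta$ are $O(N^{-1})$. Thus the second covariant derivatives of $\mu$ along $u$ are $O(N^{-2})$. More precisely, every derivative of $m$ in the variable $b$ comes with a factor $O(N^{-1})$, so the chain rule yields
\begin{equation}\label{chain}
\begin{aligned}
-\eta N^2(\nabla_\ze\nabla_\ze\mu)(\bar h,\bar h)=\ &D^2m_h+2\,\partial Dm_h(v)+\nabla\partial m_h(v,v)\\
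&+\partial m_h(A)+O(N^{-1}).
\end{aligned}
\end{equation}

{\it Second derivatives.} Put $s=|\nabla_\ze\nabla_\bz Z|+|\nabla_\bz\nabla_\bz Z|$. Differentiating the formula for $\nabla_\ze Y$, we find
\begin{align*}
\nabla_\ze\nabla_\ze Y&=(\nabla_\ze\nabla_\ze\mu)\bar Z+O(N^{-5})+O(N^{-2})\,s,\\
\nabla_\bz\nabla_\ze Y&=O(N^{-3})+O(N^{-2})\,s.
\end{align*}
The first covariant derivatives of $T(\bar Z,\bar Y)$ are $O(N^{-4})$. Differentiating \eqref{CR} therefore gives $s\leq O(N^{-3})+O(N^{-2})s$, so $s=O(N^{-3})$. Consequently
\[\nabla_\ze\nabla_\bz Z=(\nabla_\ze\nabla_\ze\mu)\bar Z+O(N^{-4}),\]
and $\nabla_\ze\nabla_\bz Y=\nabla_\bz\nabla_\ze Y+R(\beta_\ze,\beta_\bz)Y=O(N^{-3})$.

{\it Conclusion.} Applying \eqref{bochner} to $Y$, $Z$ and $\gamma_\ze$, we obtain
\begin{align*}
\ddb|Y|^2&=O(N^{-6}),\\
\ddb|Z|^2&=2N^{-2}\re(\nabla_\ze\nabla_\ze\mu)(\bar h,\bar h)-N^{-4}K_M(h)+O(N^{-5}),\\
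\ddb|\gamma_\ze|^2&=|A|^2-K_F(v).
\end{align*}
We insert these expressions and \eqref{chain} into \eqref{start}. Since $2\re\partial m_h(A)-|A|^2=|\partial m_h|^2$, the lemma follows.
\end{proof}

The second lemma makes an arbitrary symplectic manifold positively curved along a field of quadric cones.

\begin{lemma}\label{lem2}
Let $(M,\omega)$ be a closed symplectic manifold. There are a compatible almost complex structure, smooth real functions $\theta_1,\ldots,\theta_r$ and smooth complex functions $a_1,\ldots,a_r$ on $M$ such that $K(h)>0$ for every non-zero $(1,0)$-vector $h$ with
\[\sum_{j=1}^r a_j\,d\theta_j(h)^2=0.\]
\end{lemma}

\begin{proof}
Let $(\theta_1,\ldots,\theta_r)$ be an embedding of $M$ into $\RR^r$. By induction on $k=0,\ldots,r$, we construct a compatible almost complex structure and functions $a_1,\ldots,a_k$ such that $K(h)>0$ for all non-zero $(1,0)$-vectors $h$ with
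\begin{equation}\label{induct}
q_k(h):=\sum_{j\leq k}a_j\,d\theta_j(h)^2=0\qquad\text{and}\qquad d\theta_j(h)=0\ \text{ for all }j>k.
\end{equation}
For $k=0$ there are no such vectors, so any compatible structure will do. The case $k=r$ is the assertion.

Suppose that $J$ and $q_{k-1}$ have been constructed, and write $t=d\theta_k(h)$. Let $E$ be the compact set of pairs $(h,\varphi)$, with $h$ a unit $(1,0)$-vector and $\varphi\in\TT^1$, such that
\[q_{k-1}(h)=e^{i\varphi}t^2\qquad\text{and}\qquad d\theta_j(h)=0\ \text{ for all }j>k.\]
By the induction hypothesis, $K(h)>0$ at the points of $E$ where $t=0$. By $(*)$, there is a $\Lambda$ with $K(h)+\Lambda|t|^4>0$ on $E$.

We apply Lemma \ref{lem1} with $F$ a point, $\eta=1$, $\Theta=\theta_k$ and
\[m_h=-\tfrac12\Lambda\, e^{i\varphi}\,\overline{q_{k-1}(h)}.\]
Then
\[Q(h,\varphi)=K(h)+\Lambda\re\big(e^{i\varphi}t^2\,\overline{q_{k-1}(h)}\big).\]
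On $E$ this equals $K(h)+\Lambda|t|^4$ and is positive.

We claim that $J_N$ and $a_k=-e^{iN\theta_k}$ complete the induction step when $N$ is large. Note that rescaling $\omega$ does not affect the sign of the curvature. If the claim fails, there are a sequence $N\to\infty$ and unit vectors $h_N\in T^{1,0}_{b_N}M$ such that $h_N+\overline{\mu\bar h_N}$ satisfies \eqref{induct} and has non-positive curvature for $J_N$. Since $\mu=O(N^{-2})$, a subsequence of $(h_N,N\theta_k(b_N))$ converges to a point of $E$. Lemma \ref{lem1} gives $Q\leq 0$ at that point, which is a contradiction.
\end{proof}

The third lemma supplies the oscillation of the vector field on $\PP^1$.

\begin{lemma}\label{lem3}
Let $a_1,\ldots,a_r$ be smooth complex functions on a compact manifold $M$, and let $\varepsilon>0$. There are smooth complex functions $\rho,\sigma,f$ on $M\times\TT^r$ with $|\rho|\geq\frac12$ such that, for all $t\in\CC^r$ and $D=\sum t_j\,\partial/\partial\varphi_j$,
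\[\Big|\sigma D^2\rho+D^2f-\sum_{j=1}^r a_jt_j^2\Big|\leq\varepsilon|t|^2.\]
\end{lemma}

\begin{proof}
For an integer $\nu\geq 3$, let $n_j=\nu^j$ and
\[\rho_j=n_j^{-3/2}e^{in_j\varphi_j},\qquad \sigma_j=-a_jn_j^{-1/2}e^{-in_j\varphi_j}.\]
Set $\rho=1+\sum\rho_j$, $\sigma=\sum\sigma_j$ and $f=-\sum_{l<j}\rho_j\sigma_l$. Then $|\rho-1|\leq\frac12$ and $\sigma_jD^2\rho_j=a_jt_j^2$. The terms $\sigma_lD^2\rho_j$ with $l<j$ are canceled by $D^2f$, which leaves
\[\sigma D^2\rho+D^2f-\sum_j a_jt_j^2=\sum_{l>j}\sigma_lD^2\rho_j-\sum_{l<j}\big(2D\rho_j\,D\sigma_l+\rho_jD^2\sigma_l\big).\]
Up to the factor $2\max_l|a_l|\,|t|^2$, the three kinds of terms on the right are bounded by $(n_j/n_l)^{1/2}$, $(n_l/n_j)^{1/2}$ and $(n_l/n_j)^{3/2}$, respectively. Each of these numbers is at most $\nu^{-1/2}$, so it suffices to take $\nu$ large.
\end{proof}

\section{Proof of Theorem \ref{mthm}}\label{sec_main}
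The theorem results from combining Lemma \ref{lem2} with the following proposition.

\begin{proposition}\label{prop}
Let $(M,\omega,J)$ be a compact almost K\"ahler manifold, possibly with boundary. Let $q(h)=\sum_{j=1}^r a_j\,d\theta_j(h)^2$, where the $\theta_j$ are smooth real functions and the $a_j$ are smooth complex functions. Assume that $K_M(h)>0$ for all non-zero $h\in T^{1,0}M$ with $q(h)=0$.

Then, for all sufficiently large $\lambda$, there is an almost complex structure of positive holomorphic sectional curvature on $M\times\PP^1$ that is compatible with $\lambda\omega+\FS$. It preserves the tangent spaces of both factors, and it agrees with the product structure over every point of $M$ at which $q$ vanishes identically.
\end{proposition}

\begin{proof}
We will choose $m$ and $\eta$ such that the function $Q$ in \eqref{Q}, with $F=\PP^1$, is positive for all $(h,v)\neq 0$. By compactness and Lemma \ref{lem1}, the structure \eqref{structure} then has positive holomorphic sectional curvature for all large real $N$, i.e., for all large $\lambda=\eta N^4$.

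{\it The choice of $m$.} For $\tau\in\CC$, consider the smooth function
\[e(\tau)=\frac{(\bar w-\tau)(1+\tau w)}{1+|w|^2}\]
on $\PP^1$. It is a quadratic polynomial in $\tau$, and we denote its derivatives in $\tau$ by $e'$ and $e''$. We have
\[\frac{\partial e}{\partial w}=-\frac{(\bar w-\tau)^2}{(1+|w|^2)^2}.\]
This is the coefficient of $\FS$ times an antiholomorphic function, so $\nabla\partial e(v,v)=0$. Moreover, with $P=|\bar w-\tau|^2/(1+|w|^2)$,
\begin{equation}\label{e1}
|\partial e|=P,\qquad |\partial e'|\leq 2\sqrt P.
\end{equation}
The chordal distance from $w$ to $\bar\tau$ is at most $\sqrt P$, and
\begin{equation}\label{e2}
e=0,\qquad e'=-1,\qquad |e''|\leq 1\qquad\text{at }w=\bar\tau.
\end{equation}

By $(*)$, there are $\Lambda,c>0$ such that
\begin{equation}\label{base}
\Lambda^{-1}K_M(h)+|q(h)|^2\geq 4c\qquad\text{for }|h|=1.
\end{equation}
By Lemma \ref{lem3}, applied with $t_j=d\theta_j(h)$, we can fix $\rho,\sigma,f$ with $|\rho|\geq\frac12$ and
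\begin{equation}\label{approx}
|\sigma D^2\rho+D^2f-q(h)|\leq\sqrt c\qquad\text{for }|h|=1.
\end{equation}
For parameters $0<\delta\leq 1$ and $\kappa\geq 1$, we now define
\[G=\rho\,e(\delta\sigma)+\delta(\rho\sigma+f),\qquad m_h=\kappa\,\overline{q(h)}\,G,\qquad \eta=\kappa\delta/\Lambda.\]
Since $m$ vanishes wherever $q$ vanishes identically, the structures $J_N$ have the properties in the last sentence of the proposition.

{\it Estimates for $G$.} Let $|h|=1$, and abbreviate $q=q(h)$ and $\tau=\delta\sigma$. The letters $C,C'$ denote constants that are independent of $\delta$, $\kappa$ and of all points and vectors. From \eqref{e1} we get
\begin{equation}\label{G1}
|\partial G|\geq\tfrac12P,\qquad |\partial DG|\leq C\big(P+\delta\sqrt P\big),
\end{equation}
and we also have $\nabla\partial G(v,v)=0$. Next,
\[D^2G=(D^2\rho)\,e+\delta\big(2D\rho\,D\sigma+\rho D^2\sigma\big)e'+\delta^2\rho\,(D\sigma)^2e''+\delta D^2(\rho\sigma+f).\]
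By \eqref{e2}, the value of this function at $w=\bar\tau$ differs from $\delta(\sigma D^2\rho+D^2f)$ by at most $C\delta^2$. As a function on $\PP^1$, $D^2G$ has a uniformly bounded Lipschitz constant. Together with \eqref{approx}, this gives
\begin{equation}\label{G2}
|D^2G-\delta q|\leq\delta\sqrt c+C\big(\delta^2+\sqrt P\big)
\end{equation}
on all of $\PP^1$.

{\it Positivity of $Q$.} Put $y=\kappa|q|P$. Since $|q|$ is bounded, $\kappa|q|\sqrt P\leq C\sqrt{\kappa y}$. Inserting \eqref{G1} and \eqref{G2} into \eqref{Q}, we obtain for every $v$
\begin{align*}
Q\geq\ &\eta K_M(h)+2|v|^4+\tfrac14y^2+2\kappa\delta\big(|q|^2-\sqrt c\,|q|\big)\\
&-C\big(\kappa\delta^2+\sqrt{\kappa y}+y|v|+\delta\sqrt{\kappa y}\,|v|\big).
\end{align*}
Young's inequality, with the exponents $(4,\frac43)$, $(2,4,4)$ and $(4,4,2)$ respectively, gives
\begin{align*}
C\sqrt{\kappa y}&\leq\tfrac1{16}y^2+C'\kappa^{2/3},\\
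Cy|v|&\leq\tfrac1{16}y^2+\tfrac12|v|^4+C',\\
C\delta\sqrt{\kappa y}\,|v|&\leq\tfrac1{16}y^2+\tfrac12|v|^4+C'\kappa\delta^2.
\end{align*}
Furthermore, $2(|q|^2-\sqrt c\,|q|)\geq|q|^2-c$. Using \eqref{base} and enlarging $C'$, we arrive at
\[Q\geq|v|^4+\kappa\delta\,(3c-C'\delta)-C'\big(\kappa^{2/3}+1\big).\]
We first choose $\delta$ with $C'\delta\leq c$, and then $\kappa$ with $C'(\kappa^{2/3}+1)\leq c\kappa\delta$. Then $Q\geq|v|^4+c\kappa\delta$ whenever $|h|=1$. By homogeneity, $Q>0$ whenever $h\neq 0$. Finally, $Q=2|v|^4$ for $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Gompf's theorem \cite{Gompf}, every finitely presented group is the fundamental group of a closed symplectic $4$-manifold $M_0$. For (1), apply Theorem \ref{mthm} to $M_0\times\PP^{n-3}$.

For (2), let $M$ be a symplectic torus of dimension $2n-2$, and let $(\beta,\gamma)$ be a pseudoholomorphic sphere in $M\times\PP^1$. The almost complex structure preserves both factors, so the form $\beta^*\omega$ is non-negative and vanishes only where $d\beta=0$. Its integral is zero because $\pi_2(M)=0$. Hence $\beta$ is constant, and every connected chain of spheres lies in a single fiber $\{b\}\times\PP^1$. The universal cover is $\RR^{2n-2}\times\PP^1$, and it inherits completeness and the curvature bound from its compact quotient.
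\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec_four}
We begin with necessity, where the argument is of the kind used for constant curvature in \cite{LU}. Let $(X,\omega,J)$ be a closed almost K\"ahler $2n$-manifold of positive holomorphic sectional curvature. In a unitary frame $e_1,\ldots,e_n$, put
\[s_1=\sum_{j,k}\langle R(e_j,\bar e_j)e_k,e_k\rangle,\qquad s_2=\sum_{j,k}\langle R(e_k,\bar e_j)e_j,e_k\rangle.\]
The average of $K$ over the unit sphere is $(s_1+s_2)/(n(n+1))$, so $s_1+s_2>0$. The $(1,0)$-part of the first Bianchi identity reads
\[R(e_j,\bar e_j)e_k-R(e_k,\bar e_j)e_j=T\big(T(e_k,e_j),\bar e_j\big).\]
With $T_{kjl}=g(T(e_k,e_j),e_l)$, it gives $s_1-s_2=\sum T_{kjl}\overline{T_{ljk}}$. By \eqref{cyclic}, $T_{kjl}-T_{ljk}=-T_{lkj}$. Summing the squared absolute values of both sides, we find $s_1-s_2=\frac12\sum|T_{kjl}|^2\geq 0$.

Hence $s_1>0$. Since $s_1$ is the trace of the Chern-Ricci form, which represents $2\pi c_1(X)$, it follows that
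\begin{equation}\label{c1}
c_1(X)\cdot[\omega]^{n-1}>0.
\end{equation}
By the theorem of Liu \cite{Liu} and Ohta-Ono \cite{OO}, a minimal closed symplectic $4$-manifold with $c_1\cdot[\omega]>0$ is $\PP^2$ or an $S^2$-bundle over a Riemann surface. Blowing down increases $c_1\cdot[\omega]$, so necessity is proved.

We turn to sufficiency, which is clear for $\PP^2$. Each of the remaining manifolds is diffeomorphic to the $k$-fold blow-up of $\PP(\mathcal O\oplus L)$, where $L$ is a line bundle of degree $d\in\{0,1\}$ on a compact Riemann surface. We will place the twisting and all blow-ups in a toric piece, and then attach the genus by means of Proposition \ref{prop}.

\medskip
{\it Step 1: Toric metrics.} Let $S$ be the K\"ahler reduction of $(\CC^l,i\partial\bar\partial|z|^2)$ by a subtorus with Lie algebra $\mathfrak k\subset\RR^l$ at a level $\xi\in\mathfrak k^*$, as in Delzant's construction of a compact toric manifold. By the standard formula for a K\"ahler quotient \cite[Section 3]{HKLR}, the pull-back of the reduced form to the stable locus has the potential
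\begin{equation}\label{potential}
\Phi(z)=\min_{s\in\mathfrak k}\Big(\sum_j|z_j|^2e^{s_j}-\xi(s)\Big).
\end{equation}
Zhang \cite[Theorem 3.1]{Zhang} proved that this metric has positive holomorphic sectional curvature. We include a short verification.

Let $z$ lie in the level set, and let $v\neq0$ be orthogonal to the complex orbit through $z$. Then $\sum|z_j|^2s_j=\xi(s)$ and $\sum v_j\bar z_js_j=0$ for all $s\in\mathfrak k$. Expanding \eqref{potential} gives
\[\Phi(z+\ze v)=|z+\ze v|^2-\tfrac12\|\ell\|^2|\ze|^4+O(|\ze|^5).\]
Here $\ell$ is the linear form $s\mapsto\sum|v_j|^2s_j$ on $\mathfrak k$, and $\|\cdot\|$ is dual to the norm $(\sum|z_j|^2s_j^2)^{1/2}$. Since $S$ is compact, $\mathfrak k$ contains a vector with positive entries, so $\ell\neq 0$. By \eqref{test}, $K(v)\geq 2\|\ell\|^2>0$.

\medskip
{\it Step 2: A long toric surface.} For $j=0,\ldots,k$, let $d_j=d+j$ and $c_j=-j(j+1)/(2k+2)$. For large $\lambda$, the inequalities
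\[0\leq y\leq 1,\qquad d_jy+c_j\leq x\leq\lambda\qquad(j=0,\ldots,k)\]
define a Delzant polygon. Its toric surface $S_\lambda$ is obtained from the Hirzebruch surface $\mathbb F_d$ by $k$ blow-ups over a single point of the base.

We first reduce the two coordinates that belong to the horizontal edges. This exhibits $S_\lambda$ as the reduction of $\CC^{k+2}\times\PP^1$, with coordinates $(z_0,\ldots,z_k,z,w)$, at the level
\[|z_j|^2+|z|^2+\frac{d_j|w|^2}{1+|w|^2}=\lambda-c_j\qquad(j=0,\ldots,k).\]
The slice $z_0=\cdots=z_k=1$ identifies an open subset of $S_\lambda$ with $\CC\times\PP^1$. On it, the potential is the minimum over $s\in\RR^{k+1}$ of
\[\sum e^{s_j}+|z|^2e^{\sum s_j}+\log\big(1+|w|^2e^{\sum d_js_j}\big)-\sum(\lambda-c_j)s_j .\]
We shift each $s_j$ by $\log\lambda$ and rescale $z$ and $w$ by constants. Up to an additive constant, the potential then becomes $\lambda\min_s(f_0+\lambda^{-1}f_1)$, where
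\[f_0=\sum(e^{s_j}-s_j)+|z|^2e^{\sum s_j},\qquad f_1=\log\big(1+|w|^2e^{\sum d_js_j}\big)+\sum c_js_j.\]

Both functions are convex in $s$, and $f_0$ is proper with positive definite Hessian. Its minimum $\psi(z)$ is attained at $s_0=\cdots=s_k=t(z)$, where $e^t+|z|^2e^{(k+1)t}=1$. Therefore
\[\psi=k+1+|z|^2-\tfrac12(k+1)|z|^4+O(|z|^6).\]
So $\omega_\psi=i\partial\bar\partial\psi$ is a K\"ahler form of positive curvature on some disc $\Delta=\{|z|\leq 4\varrho\}$, with $\varrho$ independent of $\lambda$.

The function $f_1-\log(1+|w|^2)$ is smooth on $\RR^{k+1}\times\PP^1$. By the implicit function theorem in the parameter $\lambda^{-1}$, the K\"ahler form of $S_\lambda$ on $\Delta\times\PP^1$ is thus
\begin{equation}\label{collar}
\lambda\omega_\psi+i\partial\bar\partial\Big(\log\big(1+|w|^2e^{At(z)}\big)+Bt(z)+\lambda^{-1}E_\lambda\Big).
\end{equation}
Here $A=\sum d_j$, $B=\sum c_j$, and the functions $E_\lambda$ are bounded in $C^\infty(\Delta\times\PP^1)$.

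\medskip
{\it Step 3: Creating a product region.} Let $\chi(z)$ be a smooth function that is $0$ for $|z|\leq 2\varrho$ and $1$ for $|z|\geq 3\varrho$. In \eqref{collar}, replace $t$ by $\chi t$ and $E_\lambda$ by $\chi E_\lambda$, and write the result as $\lambda\omega_\psi+\Omega_\lambda$. This form is unchanged for $|z|\geq3\varrho$ and equals $\lambda\omega_\psi+\FS$ for $|z|\leq 2\varrho$.

As $\lambda\to\infty$, the forms $\Omega_\lambda$ converge in $C^\infty$ to a form $\Omega$ that restricts to a round metric on each fiber. In particular, $\lambda\omega_\psi+\Omega_\lambda$ is K\"ahler for large $\lambda$. Its holomorphic sectional curvature is positive by the argument of \cite{AHZ} and \cite{CH}, which runs as follows in our notation.

Given a tangent vector $(h,v)$, take a holomorphic disc $u=(\beta,\gamma)$ with this derivative at $0$. We require $\nabla_\ze\beta_\ze(0)=0$ with respect to $\omega_\psi$, and $\nabla_\ze\gamma_\ze(0)=0$ with respect to the restriction of $\Omega$ to the fiber over $\beta(0)$. By \eqref{test},
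\[K(h,v)\geq\lambda K_\psi(h)+Q_\lambda(h,v),\qquad Q_\lambda(h,v)=\ddb\big(i\,\Omega_\lambda(u_\ze,u_\bz)\big)(0).\]
The quantity $Q_\lambda$ depends only on the $2$-jet of $u$. On unit vectors it converges uniformly to a continuous function $Q_\infty$, and $Q_\infty(0,v)>0$ is the curvature of the fiber. By $(*)$, $K(h,v)>0$ for all large $\lambda$ and all $(h,v)\neq0$.

\medskip
{\it Step 4: Attaching the genus.} Let $\Sigma$ be a compact oriented surface of the required genus with one boundary circle. Identify a collar of the boundary with $\{\varrho\leq|z|\leq 2\varrho\}$, the boundary being $|z|=2\varrho$.

Choose a smooth function $\theta$ on $\Sigma$ that vanishes on the collar and has only finitely many critical points outside it. For instance, take $\theta=e^{-1/\theta_0}$ off the collar, where $\theta_0$ is a positive Morse function that vanishes to first order along $|z|=\varrho$. Then choose a K\"ahler metric $\omega_\Sigma$ on $\Sigma$ that agrees with that of $\omega_\psi$ on the collar and has positive curvature at those critical points.

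Proposition \ref{prop} applies to $\Sigma$ with $q(h)=d\theta(h)^2$, because for $h\neq0$ this vanishes only where $d\theta=0$. For large $\lambda$, we obtain an almost K\"ahler structure of positive holomorphic sectional curvature on $\Sigma\times\PP^1$. Over the collar it is the K\"ahler product $\lambda\omega_\psi+\FS$. It can therefore be glued to the structure from Step 3 on $S_\lambda\setminus(\{|z|<\varrho\}\times\PP^1)$.

We have replaced a trivial $\PP^1$-bundle over a disc by a trivial bundle over $\Sigma$. The resulting manifold is thus the $k$-fold blow-up of $\PP(\mathcal O\oplus L)$ with $\deg L=d$. \qed

\section{Remarks on the size of $\lambda$ and on uniruledness}\label{sec_rem}
The inequality \eqref{c1} holds in all dimensions. It shows that a lower bound on $\lambda$ in Theorem \ref{mthm} cannot be dispensed with.

\begin{example}
Let $(M,\omega)$ be a closed surface of genus $p\geq 2$ and area $2\pi$. On $M\times\PP^1$ we have
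\[c_1\cdot[\lambda\omega+\FS]=4\pi(\lambda+1-p).\]
So for $\lambda\leq p-1$, no compatible almost complex structure has positive holomorphic sectional curvature. Together with Theorem \ref{mthm}, this shows that the existence of such a structure is not invariant under deformations of the symplectic form. Our proof does not determine the optimal bound on $\lambda$.
\end{example}

\begin{remark}
All the manifolds constructed in this paper are covered by pseudoholomorphic spheres. By Theorem \ref{thm4} and its proof, a closed almost K\"ahler $4$-manifold of positive holomorphic sectional curvature is always symplectically uniruled. We do not know whether this remains true in higher dimensions.
\end{remark}

\end{document}
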